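\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Fun}{\mathcal O}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\dd}{\mathbf d}
\newcommand{\DD}{\boldsymbol\Delta}
\newcommand{\DGT}{\Delta_{\mathrm{GT}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\otr}{\operatorname{otr}}
\newcommand{\odet}{\operatorname{odet}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
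\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Batalin-Vilkovisky structures on moduli stacks of flat connections on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a surface with nonempty boundary, Alekseev, Naef, Pulmann and \v Severa showed that the Turaev cobracket is encoded by a Batalin-Vilkovisky (BV) operator on the moduli space of flat connections for the queer supergroup $Q(n)$. We treat closed surfaces.

We first show that the statement is false for closed surfaces, in every genus $g\ge2$ and every rank $n$: no operator on functions on $\Hom(\pi_1\Sigma,Q(n))$ is compatible with the Goldman-Turaev Lie bialgebra. We then show that it is true on the derived moduli stack. For every unimodular supergroup with an odd invariant scalar product, the derived functions form a BV algebra, and at regular points the operator is the BV Laplacian of the Reidemeister torsion. For $Q(n)$, odd traces of holonomies define a BV morphism. Finally, we compute the derived functions near the trivial connection as $n\to\infty$. They form a free algebra whose generators of degree zero are exactly the completed Goldman-Turaev Lie bialgebra.
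\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed connected oriented surface of genus $g\ge1$ with fundamental group $\pi$, and let $G$ be a complex algebraic group or supergroup. Flat $G$-connections on $\Sigma$ are described by the scheme
\[ Z=\Hom(\pi,G), \]
on which $G$ acts by conjugation. For $G=GL(n)$, the invariant functions on $Z$ carry the Atiyah-Bott Poisson bracket \cite{AB,G1}. Goldman \cite{G2} computed the bracket of two traces of holonomies, and found that it comes from a Lie bracket on loops.

Let $\G_\Sigma$ be the span of free homotopy classes of loops, modulo the class of the constant loop. Besides the Goldman bracket, it carries the Turaev cobracket $\delta_{\mathrm T}$, and the two form an involutive Lie bialgebra \cite{T,Ch}. The exterior algebra $\wedge\G_\Sigma$ is therefore a BV algebra. We normalize its second order operator by
\[ \DGT(1)=0,\quad \DGT(\alpha)=2\delta_{\mathrm T}\alpha,\quad
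\DGT(\alpha\wedge\alpha')=\DGT\alpha\wedge\alpha'-\alpha\wedge\DGT\alpha'+[\alpha,\alpha']. \]

A geometric meaning of this operator is known for surfaces with boundary. Let $Q(n)$ be the supergroup of invertible elements of $\q(n)=\Mat_n\otimes\C[\xi]/(\xi^2-1)$, with $\xi$ odd. It has the odd trace $\otr(A_0+\xi A_1)=\tr A_1$. The \emph{odd Goldman map} $\Phi$ is the algebra map which sends a loop to the odd trace of its holonomy.

\begin{theorem}[Alekseev-Naef-Pulmann-\v Severa \cite{ANPS}]\label{thm:ANPS}
Let $\Sigma_0$ be a compact oriented surface with nonempty boundary. The invariant functions on $\Hom(\pi_1\Sigma_0,Q(n))$ carry a natural BV operator $\Delta$, and $\Delta\circ\Phi=\Phi\circ\DGT$.
\end{theorem}

The construction uses a retraction of the surface onto a graph. It leaves open the case for which the theories of Atiyah-Bott and Goldman were first developed.

\vskip0.2cm
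{\bf Question}: does the Turaev cobracket of a closed surface come from a BV structure on its moduli of flat connections?
\vskip0.2cm

In the Poisson case one closes the surface by imposing that the boundary holonomy be trivial. Our first result is that this fails for the BV operator.

\begin{theorem}\label{thm:nogo}
Let $g\ge2$, $n\ge1$ and $Z=\Hom(\pi,Q(n))$. There exists $y\in\wedge\G_\Sigma$ such that $\Phi(y)=0$ and $\Phi(\DGT y)\neq0$ in $\Fun(Z)$. Hence no linear operator $\Delta$ on $\Fun(Z)^{Q(n)}$ satisfies $\Delta\circ\Phi=\Phi\circ\DGT$.
\end{theorem}

The missing information is carried by the derived moduli stack. Its functions are computed by a BRST complex $C(\Sigma,G)$, which we recall in Section~\ref{ssec:BRST}. The complex is built from the surface $\Sigma_0$ obtained by removing a disc from $\Sigma$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a connected affine algebraic supergroup whose Lie superalgebra is unimodular and has an odd invariant scalar product. Then the complex $(C(\Sigma,G),\dd)$ carries a natural odd second order operator $\DD$ of degree zero such that
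\[ \DD^2=0,\qquad [\dd,\DD]=0,\qquad \DD(1)\text{ is exact.} \]
Thus $H^\bullet(C(\Sigma,G))$ is a BV algebra. The operator is invariant under mapping classes, and restriction
$\Fun(\Hom(\pi_1\Sigma_0,G))^G\to H^0(C(\Sigma,G))$ is a BV morphism.
\end{theorem}

At regular points, the operator is half the divergence of Hamiltonian vector fields with respect to the Reidemeister torsion (Proposition~\ref{prop:torsion}). For $G=Q(n)$, it answers the question above.

\begin{theorem}\label{thm:goldman}
Odd traces of holonomies define a morphism of BV algebras
\[ \Phi\colon(\wedge\G_\Sigma,\DGT)\to\bigl(H^0(C(\Sigma,Q(n))),\DD\bigr). \]
It extends to $\wedge(\G_\Sigma\oplus H_1(\Sigma))$ by means of the odd determinant.
\end{theorem}

Our last result shows that this correspondence is exact in the limit of large rank. Let $\widehat C_n$ be the completion of $C(\Sigma,Q(n))$ at the trivial connection. Let $\widehat\G_\Sigma$ be the completion of $\G_\Sigma$ with respect to the augmentation ideal of $\C[\pi]$.

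\begin{theorem}\label{thm:stable}
The algebra $\varprojlim_n H^\bullet(\widehat C_n)$ is the completed free supercommutative algebra on a graded space $P$. The odd Goldman map identifies $P^0$ with $\widehat\G_\Sigma$, placed in odd parity. For $k>0$ the space $P^k$ is one-dimensional.
\end{theorem}

The proof of Theorem~\ref{thm:main} starts from the quasi-BV operator $\Delta$ of \cite{ANPS} on $\Hom(\pi_1\Sigma_0,G)$, whose square is not zero. We consider the algebra generated by gauge transformations and by functions of the boundary holonomy. Near the trivial holonomy, the commutator with $\Delta$ makes it a deformation of an acyclic complex. This allows us to solve a Maurer-Cartan equation, and to replace $\Delta$ by an operator which squares to zero and has a moment map. Then we apply BRST reduction \cite{KS}.

The correction of $\Delta$ is a second order counterpart of the extended moduli space of Jeffrey \cite{J} and Huebschmann \cite{H}, and of the twist by a dynamical $r$-matrix in \cite{AKM}. Maurer-Cartan equations of a similar kind were solved by Alekseev and Meinrenken \cite{AM}. The relation between torsion and volumes of moduli spaces is due to Witten \cite{W}, and it was extended to derived stacks by Naef and Safronov \cite{NS}. The Turaev cobracket is described as a noncommutative divergence in \cite{AKKN,Ta}. Theorem~\ref{thm:stable} is an analogue of the computation of stable representation homology for $GL(n)$ by Berest and Ramadoss \cite{BR}. For underived polynomial invariants of $Q(n)$ see Berele \cite{Be}, and for their BV structure in the linear case see Barannikov \cite{Ba}.

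We do not treat non-unimodular supergroups or manifolds of higher dimension. Theorem~\ref{thm:stable} is a stable and formal statement, and it does not decide the conjecture of \cite[Section~5.5]{ANPS} on invariants in a fixed rank.

The paper is organized as follows. Section~2 recalls the quasi-BV operator and computes its commutator with the boundary holonomy. Section~3 corrects it to an operator of square zero. Section~4 proves Theorem~\ref{thm:main} and gives the interpretation by torsion. Section~5 is devoted to $Q(n)$, and proves Theorems~\ref{thm:nogo}, \ref{thm:goldman} and~\ref{thm:stable}. The appendix contains two lemmas on Koszul complexes.

\section{Quasi-BV structures on moduli spaces}

In this section, we recall the operator of \cite{ANPS} and derive the two formulas for it which we need.

\subsection{Conventions}

We work over $\C$. Commutators are graded, and signs are governed by parity alone, also when there is an additional $\mathbb Z$-grading. A BV operator is an odd differential operator of order at most two which kills $1$ and squares to zero.

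Throughout, $G$ is as in Theorem~\ref{thm:main}, $G_0$ is its underlying group, and $\g=\g_0\oplus\g_1$ is its Lie superalgebra. The scalar product defines an odd element $t\in\g\otimes\g$, which is nondegenerate, invariant and antisymmetric. It also defines the Cartan element $\phi\in(\Sym^3\g)^\g$, which we place in $U\g$ by symmetrization. Since $\g$ is unimodular, $G$ has a bi-invariant Berezinian, which we call the Haar density. For $x\in\g$, we write $x^L$ and $x^R$ for the left and right invariant vector fields.

To avoid signs, we extend scalars to a Grassmann algebra $\Lambda$, one of whose generators is called $\epsilon$. Then
\[ \epsilon t=\sum_k u_k\otimes v_k=-\sum_k v_k\otimes u_k \]
with \emph{even} elements $u_k,v_k\in\g\otimes\Lambda$. An identity which is linear in a function may be checked on even functions with coefficients in $\Lambda$.

\subsection{The quasi-BV operator}

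Let $\Sigma'$ be a compact oriented surface with a finite set $V\subset\partial\Sigma'$ of marked points. A \emph{skeleton} is an embedded oriented graph with vertex set $V$ onto which $\Sigma'$ retracts. It identifies the space $M$ of representations of the fundamental groupoid $\Pi_1(\Sigma',V)$ with a product of copies of $G$, one for each edge. The orientation orders the half-edges at each vertex linearly.

For a half-edge $a$ and $x\in\g$, let $(x)_a$ be the vector field $x^L$ on the corresponding copy of $G$ if $a$ is outgoing, and $-x^R$ if $a$ is incoming. The gauge action at $v\in V$ is $\rho_v(x)=\sum_a(x)_a$, summed over the half-edges at $v$. Define $\Delta$ by
\[ \epsilon\Delta=\frac12\sum_{v\in V}\ \sum_{a<b\text{ at }v}\ \sum_k(u_k)_a(v_k)_b . \]

\begin{theorem}[{\cite[Section~3.2]{ANPS}}]\label{thm:quasi}
The operator $\Delta$ does not depend on the skeleton. It commutes with all $\rho_v$, and $\Delta^2=\sum_v\rho_v(\phi)$.
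\end{theorem}

The results of \cite{ANPS} are stated for real Lie supergroups. They are algebraic identities, and their proofs apply without change over $\C$.

For an even function $f$, introduce the Hamiltonian vector field
\begin{equation}\label{eq:Xf}
X_f=\frac12\sum_v\sum_{b\text{ at }v}\sum_k\Bigl(\sum_{a<b}(u_k)_af-\sum_{a>b}(u_k)_af\Bigr)(v_k)_b .
\end{equation}
The Leibniz rule and the antisymmetry of $t$ give $[\epsilon\Delta,f]=X_f+\epsilon\Delta f$. The vector fields $(x)_a$ preserve the product of the Haar densities. Taking the divergence of \eqref{eq:Xf} with respect to this product, we obtain
\begin{equation}\label{eq:div}
\epsilon\Delta f=\tfrac12\dv X_f .
\end{equation}

\subsection{The boundary holonomy}

Assume that $p\in V$ is the only marked point on its boundary circle. Let $\mu\colon M\to G$ be the holonomy of this circle, with the orientation chosen in the proof below. We write $\rho=\rho_p$.

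\begin{proposition}\label{prop:boundary}
Let $\psi$ be an even function on $G$, and put $\psi_k=(u_k^L+u_k^R)\psi$. Then
\begin{equation}\label{eq:boundary}
[\epsilon\Delta,\mu^*\psi]=\frac12\sum_k(\mu^*\psi_k)\,\rho(v_k)+\frac14\sum_k\mu^*\bigl((v_k^L-v_k^R)\psi_k\bigr).
\end{equation}
\end{proposition}

\begin{proof}
At a vertex with half-edges $1,\dots,l$ there are corners $0,\dots,l$, where the corner $c$ lies between the half-edges $c$ and $c+1$. Push the boundary circle onto the skeleton. Orient it so that, after arriving along a half-edge $c$, it crosses the corner $c$ and leaves along $c+1$. The resulting path starts in the corner $0$ of $p$ and ends in the corner $l$ of $p$. It visits each corner at most once, and it avoids the two extreme corners of all other vertices.

Let $f=\mu^*\psi$. Let $I_c(x)$ be the derivative of $f$ when $\exp(sx)$ is inserted into the holonomy at the corner $c$. Put $I_c=0$ if $c$ is not visited. Then $(x)_af=I_{a-1}(x)-I_a(x)$. The sums in \eqref{eq:Xf} telescope, and we get
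\[ X_f=\frac12\sum_v\sum_{b\text{ at }v}\sum_k\bigl(I_0+I_l-I_{b-1}-I_b\bigr)(u_k)\,(v_k)_b . \]

Consider an edge from the half-edge $b$ to the half-edge $b'$, with holonomy $A$. Moving an insertion along either side of the edge gives
\[ I_{b-1}(x)=I_{b'}(\Ad_Ax),\qquad I_b(x)=I_{b'-1}(\Ad_Ax). \]
Moreover $(x)_b=-(\Ad_Ax)_{b'}$. Since $t$ is invariant, the terms with $I_{b-1}+I_b$ and with $I_{b'-1}+I_{b'}$ cancel.

The terms with $I_0+I_l$ vanish except at $p$. There $I_0(x)=\mu^*(x^L\psi)$ and $I_l(x)=\mu^*(x^R\psi)$. Hence $X_f$ is the first sum in \eqref{eq:boundary}. The second sum is $\frac12\dv X_f$, because $\rho(x)$ is divergence free and acts on functions of $\mu$ by $x^L-x^R$.
\end{proof}

\section{From quasi-BV operators to operators of square zero}

In this section, we correct $\Delta$ in the formal neighbourhood of $\{\mu=1\}$. The correction is the same for all surfaces.

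\subsection{The boundary algebra}

Let $\Oh$ be the completion of $\Fun(G)$ at the identity, and let $\m$ be its maximal ideal. The exponential map gives an equivariant identification $\Oh=\prod_j\Sym^j\g^*$.

\begin{definition}
The boundary algebra is the crossed product $\A=\Oh\rtimes U\g$, with $[x,\psi]=(x^L-x^R)\psi$ for $x\in\g$ and $\psi\in\Oh$. The \emph{order} of an element is its filtration degree in $U\g$. Its component of \emph{degree} $j$ is its component in $\Sym^j\g^*\otimes U\g$.
\end{definition}

Thus $\A$ consists of the series $\sum_{j\ge0}a_j$ of bounded order, with $a_j$ of degree $j$. The product adds degrees. The commutator of elements of orders $r$ and $r'$ has order at most $r+r'-1$.

Let $\Fun(\widehat M)$ be the completion of $\Fun(M)$ with respect to the ideal of $\mu^{-1}(1)$. Differential operators extend to it by continuity, and $\A$ acts on it through $\mu^*$ and $\rho$.

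\begin{proposition}\label{prop:D}
There is an odd derivation $D$ of $\A$ with the following properties.
\begin{enumerate}
\item For every surface as in Proposition~\ref{prop:boundary}, we have $[\Delta,a]=D(a)$ on $\Fun(\widehat M)$.
\item $D(\g)=0$ and $D^2=[\phi,\,\cdot\,]$. The derivation $D$ raises the order by at most one.
\item $D=D_0+D_+$, where $D_+$ does not lower the degree and $D_0$ lowers it by one. The derivation $D_0$ maps $\g^*$ isomorphically onto $\g$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take an annulus with one marked point on each boundary circle, called $p$ and $p'$. Then $M=G\times G$, with coordinates $\mu$ and the holonomy $A$ of an arc from $p'$ to $p$. On functions of $A$, the algebra $U\g$ acts by right invariant differential operators. Applying an element of $\A$ to all such functions, we see that the action of $\A$ is faithful.

By Theorem~\ref{thm:quasi} and Proposition~\ref{prop:boundary}, the commutator with $\Delta$ preserves $\A$. This defines $D$. It kills $\g$, and it is given on $\Oh$ by the right hand side of \eqref{eq:boundary}. These formulas do not depend on the surface, which proves~1. They also give the bound on the order. The formula for $D^2$ follows from Theorem~\ref{thm:quasi}, since $\rho_{p'}(\phi)$ commutes with $\A$.

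Finally, \eqref{eq:boundary} lowers the degree by at most one. For a linear function $\psi$, its component of degree zero is $\sum_k\psi(u_k)v_k$. Since $t$ is nondegenerate, this proves~3.
\end{proof}

By Lemma~\ref{lem:homotopy} of the appendix, there is a canonical odd equivariant operator $h$ on $\A$ which raises the degree by one and lowers the order by one, and such that
\begin{equation}\label{eq:homotopy}
D_0h(a)=a\qquad\text{if }D_0a=0.
\end{equation}
Here $a$ is homogeneous of positive degree, or a symmetrized element of $\Sym^r\g$ with $r>0$.

\subsection{A Maurer-Cartan equation}

By \emph{equivariant coordinates} we mean an odd equivariant linear map $\g\to\m$, $x\mapsto\nu_x$, which induces an isomorphism onto $\m/\m^2$.

\begin{theorem}\label{thm:MC}
There are a canonical odd invariant element $R\in\m\A$ of order at most two and canonical equivariant coordinates $\nu$ such that
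\[ \phi-DR+R^2=0,\qquad D\nu_x-[R,\nu_x]=x\quad(x\in\g). \]
\end{theorem}

\begin{proof}
For an odd element $R$, put $\Omega(R)=\phi-DR+R^2$. Since $D\phi=0$ and $D^2=[\phi,\cdot]$, we have the Bianchi identity
\[ D\Omega(R)=[R,\Omega(R)]. \]
If $R$ has order at most two, then $\Omega(R)$ has order at most three, because $R^2=\frac12[R,R]$.

We construct $R=R_1+R_2+\cdots$ degree by degree. Suppose that $R'=R_1+\dots+R_j$ is invariant, has order at most two, and that $\Omega(R')$ has no components of degree less than $j$. For $j=0$ this holds with $R'=0$ and $\Omega(R')=\phi$. Let $\Omega_j$ be the component of degree $j$. The component of degree $j-1$ of the Bianchi identity says that $D_0\Omega_j=0$. Put $R_{j+1}=h\Omega_j$. This element is odd, invariant, and of order at most two. By \eqref{eq:homotopy}, $\Omega(R'+R_{j+1})$ has no components of degree less than $j+1$. This proves the first equation.

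The derivation $D'=D-[R,\cdot]$ squares to $[\Omega(R),\cdot]=0$. It kills $\g$, since $R$ is invariant. It raises the order by at most one, and $D'-D_0$ does not lower the degree.

We construct $\nu_x$ degree by degree as well, starting with the linear function $h(x)$. Suppose that $\nu'_x\in\Oh$ is such that $e=x-D'\nu'_x$ has no components of degree less than $j$, where $j\ge1$. The element $e$ has order at most one, and $D'e=0$. So its component $e_j$ of degree $j$ is killed by $D_0$. The element $h(e_j)$ has order zero, that is, it lies in $\Sym^{j+1}\g^*$. Adding it to $\nu'_x$ removes $e_j$. Every step is linear and equivariant in $x$.
\end{proof}

Now assume that $p$ is the only marked point. On $\Fun(\widehat M)$, the second order operator $\Delta'=\Delta-R$ satisfies
\begin{equation}\label{eq:cartan}
\Delta'^2=0,\qquad[\Delta',\nu_x]=\rho(x),\qquad[\Delta',\rho(x)]=0.
\end{equation}
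Write $-R=F+R''$ with $F\in\Oh$ and $R''\in\A\g$. Then $F$ is invariant and lies in $\m$. For every invariant function $f$, we have
\begin{equation}\label{eq:F}
\Delta'f=\Delta f+Ff .
\end{equation}

\section{BV operators on moduli stacks}

In this section, we prove Theorem~\ref{thm:main}. From now on, $M\cong G^{2g}$ is the moduli space of $\Sigma_0$ with one marked point $p$, so that $Z=\mu^{-1}(1)$.

\subsection{The BRST complex}\label{ssec:BRST}

Fix equivariant coordinates $\nu$. For $x\in\g$, let $b_x$ be a variable of degree $-1$ with the parity of $x$, linear in $x$. These variables generate a copy of $\Sym\g$. The Koszul differential on $\Oh\otimes\Sym\g$ is the odd derivation with $\partial b_x=-\nu_x$.

\begin{lemma}\label{lem:euler}
Let $E$ be a finite-dimensional $G$-module. Every invariant element of $\m\otimes E$ is of the form $\partial K$, where $K\in\Oh\otimes\g\otimes E$ is invariant and linear in $b$.
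\end{lemma}

\begin{proof}
The group acts linearly in the coordinates $\nu$. The derivation $\nu_x\mapsto-b_x$ is equivariant, and its commutator with $\partial$ is the Euler operator. Apply this derivation to each homogeneous component, and divide by the degree.
\end{proof}

If $\nu'$ is another system of equivariant coordinates, the lemma gives elements $b'_x$ with $\partial b'_x=-\nu'_x$. They are again free generators, since their linear part is invertible. So the Koszul complex does not depend on $\nu$, up to equivariant isomorphism.

Let $e_i$ be a homogeneous basis of $\g$, and let $c^i$ be dual variables of degree $1$ and of opposite parity. Consider the Chevalley-Eilenberg complex of $\g$ with coefficients in $\Fun(\widehat M)\otimes\Sym\g$:
\[ B=\Fun(\widehat M)\otimes\Sym\g\otimes\C[c^i],\qquad\dd=d_{\mathrm{CE}}+\partial . \]
In each total degree, we take the direct product over the polynomial degrees in $b$ and $c$. For $x\in\g_0$, let $\iota_x$ be the derivative with respect to the corresponding variable $c$.

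\begin{definition}
The BRST complex $C(\Sigma,G)\subset B$ is the subalgebra of elements killed by $\iota_x$ and by $[\dd,\iota_x]$ for all $x\in\g_0$.
\end{definition}

The Koszul complex describes the derived fibre of $\mu$ over $1$. When $G_0$ is reductive, the Chevalley-Eilenberg complex relative to $\g_0$ computes derived $G$-invariants. Thus $C(\Sigma,G)$ is the standard model for functions on the derived stack of flat connections on $\Sigma$. We only use the definition above.

Setting $b=c=0$ and restricting to $Z$ gives an algebra map
\begin{equation}\label{eq:classical}
H^0(C(\Sigma,G))\to\Fun(Z)^G .
\end{equation}
An invariant element $K$ which does not involve $c$ belongs to $C(\Sigma,G)$, and it satisfies $\dd K=\partial K$.

\subsection{Proof of Theorem~\ref{thm:main}}

Take for $\nu$ the coordinates of Theorem~\ref{thm:MC}. The scalar product plays no further role, so we write formulas as if $\g$ were purely even. The general case follows by the Koszul sign rule. Let $[e_i,e_j]=f_{ij}^ke_k$, with summation over repeated indices. Put
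\[ \DD=\Delta'+\frac{\partial^2}{\partial b_i\,\partial c^i},\qquad
\Theta=\nu_ic^i-\frac12f_{ij}^kc^ic^jb_k . \]
The operator $\DD$ is odd, of order two and of degree zero. Its two summands anticommute and square to zero. Hence $\DD^2=0$.

We compute its commutator with multiplication by the even element $\Theta$. By \eqref{eq:cartan},
\[ [\DD,\Theta]=c^i\rho(e_i)+c^jf_{ji}^kb_k\frac{\partial}{\partial b_i}-\frac12f_{ij}^kc^ic^j\frac{\partial}{\partial c^k}-\nu_i\frac{\partial}{\partial b_i}-f_{ij}^ic^j . \]
The first three terms form $d_{\mathrm{CE}}$, and the fourth is $\partial$. The last one is the supertrace of the adjoint action, which vanishes. Therefore $[\DD,\Theta]=\dd$, and $\DD^2=0$ implies $[\DD,\dd]=0$. The operator $\DD$ also anticommutes with every $\iota_x$. So it preserves $C(\Sigma,G)$.

By Lemma~\ref{lem:euler}, the function $F$ in \eqref{eq:F} equals $\partial K$ for an invariant $K$. For $f\in\Fun(M)^G$ we obtain
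\[ \DD f=\Delta f+Ff=\Delta f+\dd(Kf). \]
For $f=1$, this says that $\DD(1)$ is exact. The identity expressing that $\DD$ has order two passes to cohomology, so $\DD$ induces a BV operator there. For general $f$, the formula says that restriction is a BV morphism.

A diffeomorphism of $\Sigma_0$ which fixes the boundary acts on $M$. It preserves $\mu$, $\rho$ and, by Theorem~\ref{thm:quasi}, also $\Delta$. It therefore commutes with $\dd$ and $\DD$. Every mapping class of $\Sigma$ is represented by such a diffeomorphism.\qed

\subsection{Reidemeister torsion}

Let $\sigma\in\Hom(\pi,G_0)$ be \emph{regular}, in the sense that $H^0(\Sigma,\g_\sigma)=0$. By Poincar\'e duality, $H^2(\Sigma,\g_\sigma)=0$ as well. So $\mu$ is a submersion at $\sigma$, and the action is infinitesimally free. The formal neighbourhood of $\sigma$ in $Z$ then has a smooth quotient $N$ by the formal group of $G$. Every function on $N$ is the restriction of an invariant function on the formal neighbourhood of $\sigma$ in $M$.

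The tangent space of $N$ is the cohomology of the cellular complex $\g\to\g^{2g}\to\g$. As in \cite{W}, the Reidemeister torsion of this complex is a density $\tau$ on $N$. It is obtained from the Haar density of $M$ by dividing by the Haar density of $G$ twice: once for the equation $\mu=1$, and once for the action.

\begin{proposition}\label{prop:torsion}
Let $f$ be an even invariant function near $\sigma$. Then $X_f$ descends to $N$, and on $N$ we have
\[ \epsilon\DD f=\tfrac12\dv_\tau X_f . \]
In particular, the right hand side defines an operator of square zero on $\Fun(N)$.
\end{proposition}

\begin{proof}
By \eqref{eq:Xf} and Proposition~\ref{prop:boundary}, we have $X_f(\mu^*\psi)=X_{\mu^*\psi}(f)=0$ for all $\psi$. So $X_f$ is tangent to the fibres of $\mu$. Its divergence along $Z$ is therefore the divergence of its restriction, taken with respect to the quotient density. The field $X_f$ is also invariant. Since $G$ is unimodular, its divergence on $Z$ is the pullback of the divergence of its image on $N$. Now use \eqref{eq:div} and \eqref{eq:F}, and note that $F$ vanishes on $Z$. The last claim holds because $\Delta^2f=\rho(\phi)f=0$.
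\end{proof}

\section{Goldman-Turaev Lie bialgebra and $Q(n)$}

In this section, we take $G=Q(n)$. The Lie superalgebra $\q(n)$ is unimodular, with the odd scalar product $\otr(AA')$. The odd determinant $\odet$ is a homomorphism from $Q(n)$ to the odd additive group, and $\odet(\exp L)=\otr L$; see \cite[Sections~5.1 and~5.4]{ANPS}.

\subsection{The odd Goldman map}

The bracket extends to $\G_\Sigma\oplus H_1(\Sigma)$ by $[\gamma,a]=\langle\gamma,a\rangle\gamma$ and $[a,a']=0$, where $\langle\cdot,\cdot\rangle$ is the intersection pairing. The cobracket extends by zero. We let $\Phi(a)$ be the odd determinant of the holonomy of a loop representing $a$. For $\Sigma_0$, this extension of $\Phi$ is a BV morphism by \cite[Section~5.4]{ANPS}.

By Lemma~\ref{lem:euler}, there is an equivariant $\q(n)$-valued element $\beta$, linear in $b$, with
\begin{equation}\label{eq:beta}
\partial\beta=\mu-1 .
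\end{equation}
Its linear part is invertible, so its entries can replace the $b_x$ as generators.

\begin{proof}[Proof of Theorem~\ref{thm:goldman}]
By Theorems~\ref{thm:ANPS} and~\ref{thm:main}, we have a BV morphism
\[ \wedge(\G_{\Sigma_0}\oplus H_1(\Sigma_0))\to H^0(C(\Sigma,Q(n))). \]
The inclusion $\Sigma_0\subset\Sigma$ induces an isomorphism on $H_1$ and a surjection $\G_{\Sigma_0}\to\G_\Sigma$. The latter is a map of Lie bialgebras, since both operations can be computed on representatives in $\Sigma_0$. Its kernel is spanned by the differences of loops $wr-w$, where $w\in\pi_1\Sigma_0$ and $r$ is the boundary loop. Writing $w$ also for its holonomy, we have
\[ \Phi(wr)-\Phi(w)=\otr\bigl(w(\mu-1)\bigr)=\pm\,\dd\otr(w\beta), \]
because $\otr(w\beta)$ is invariant. So the morphism descends to $\Sigma$.
\end{proof}

\subsection{The underived moduli space}

We begin with the simplest case of Theorem~\ref{thm:nogo}, which also covers the torus.

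\begin{example}
Let $n=1$, and let $\alpha_1,\alpha_1',\dots,\alpha_g,\alpha_g'$ be standard simple generators of $\pi$. Write their holonomies as $a_i+\xi\theta_i$ and $a_i'+\xi\theta_i'$. The $i$-th commutator equals $1-2\theta_i\theta_i'/a_ia_i'$. So the ideal of $Z$ is generated by $\omega=\sum_i\theta_i\theta_i'/a_ia_i'$.

Take $y=\alpha_1'\wedge\alpha_1\wedge\alpha_2\wedge\dots\wedge\alpha_g$. Then $\Phi(y)=\pm a_1a_1'\,\omega\,\theta_2\cdots\theta_g$ vanishes on $Z$. On the other hand, $\DGT y=\pm(\alpha_1\alpha_1')\wedge\alpha_2\wedge\dots\wedge\alpha_g$. Consider the point of $Z$ with $a_i=a_i'=1$, $\theta_1'=\theta_1$, and $\theta_i'=0$ for $i\ge2$. There $\Phi(\DGT y)=\pm2\theta_1\cdots\theta_g\ne0$.
\end{example}

In general, the equation $\mu=1$ forces a symplectic form in the odd variables to vanish. Let $g\ge2$, and let $\sigma\colon\pi\to GL_n(\C)$ be irreducible. By \cite{G1}, the $GL_n$ character variety is smooth and symplectic at $\sigma$. Its tangent space is $H=H^1(\pi,\gl_n)$, of dimension $2m$ with $m=(g-1)n^2+1$. The symplectic form $\omega\in\wedge^2H^*$ is the trace of the cup product. We will use the Lefschetz property: multiplication by $\omega$ on $\wedge^kH^*$ is injective for $k\le m-1$ and surjective for $k\ge m-1$.

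\begin{lemma}\label{lem:slice}
There is a smooth formal subscheme $S\subset M$ through $\sigma$, with even coordinates $s_1,\dots,s_{2m}$ and odd coordinates $\theta_1,\dots,\theta_{2m}$, and an even function $W$ on $S$, with the following properties. We identify the span of the $\theta_i$ with $H^*$, and write $\n$ for the ideal they generate.
\begin{enumerate}
\item An invariant function on $M$ vanishes on the formal neighbourhood of $\sigma$ in $Z$ if and only if its restriction to $S$ is divisible by $W$.
\item $W\in\n^2$. At $s=0$, its quadratic part is a nonzero multiple of $\omega$.
\item For $w\in\C[\pi_1\Sigma_0]$, the linear part of $\Phi(w)|_{s=0}$ is $\pm\,d\tr w\in H^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $\sigma$, write $\log\mu=L_0+\xi L_1$. The differential of $\mu$ at $\sigma$ is the cellular coboundary with coefficients in $\q(n)=\gl_n\oplus\xi\gl_n$. The trace identifies $H^2(\pi,\gl_n)$ with $\C$, so the image of this coboundary consists of the pairs of traceless matrices. Hence the vanishing of the traceless parts of $L_0$ and $L_1$ defines a smooth formal subscheme $Y$, whose tangent space is the space of $1$-cocycles.

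Since $\mu$ is a product of commutators, $\tr L_1=\odet\mu=0$. So $Y$ is the locus where $\mu$ is an even scalar. It is invariant, the function $W=\tr L_0$ is invariant on $Y$, and $Z$ is cut out in $Y$ by $W$.

Choose a complement of the coboundaries in the space of $\gl_n$-valued cocycles, and identify it with $H$. Let $S\subset Y$ be a smooth formal subscheme with tangent space $H\oplus\xi H$. The action map from the product of the formal group and $S$ to $Y$ is a submersion. This proves~1.

Modulo $\n$, the holonomy $\mu$ is a product of commutators in $GL_n$, so $W$ vanishes. As $W$ is even, it lies in $\n^2$. The second order term of $\log\mu$ along a cocycle $\zeta$ is the cup square of $\zeta$, modulo coboundaries \cite{G1}. Take $\zeta=\xi\sum_i\theta_i\zeta_i$, where $\zeta_i$ is a basis of $H$. The trace of its cup square is $\pm\sum_{i,j}\theta_i\theta_j\,\omega(\zeta_i,\zeta_j)$, which proves~2. For~3, differentiate the holonomy of $w$ along $\zeta$.
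\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
\textbf{Vanishing at irreducible points.} By the Lefschetz property and Nakayama's lemma, $\n^k\subset(W)+\n^{k+1}$ for all $k\ge m+1$. Since $\n$ is nilpotent, $\n^{m+1}\subset(W)$. Odd traces are odd functions, so they restrict to elements of $\n$. Hence any product of $m+1$ odd traces vanishes in the local ring of $Z$ at every irreducible representation.

\textbf{Vanishing everywhere.} Let $\mathfrak a\subset\C[\pi]$ be the intersection of the kernels of all reducible representations of dimension $n$. For $n=1$, this means $\mathfrak a=\C[\pi]$. For $n\ge2$, we use the Amitsur-Levitzki theorem: the standard polynomial of degree $2n-2$ vanishes on smaller matrices, but not on $\Mat_n$. So the $n$-th power of the ideal generated by its values lies in $\mathfrak a$. It follows that $\sigma(\mathfrak a)=\Mat_n(\C)$ for irreducible $\sigma$.

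Let $J\subset\Fun(Z)$ be the ideal generated by the even and odd matrix entries of the holonomies of elements of $\mathfrak a$. All closed points outside the zero set of $J$ are irreducible. Let $T\subset\Fun(Z)$ be the ideal of functions supported on this zero set. The algebra $\Fun(Z)$ is Noetherian, so $T$ is killed by a power of $J$. By the Artin-Rees lemma, $T\cap J^N=0$ for some $N$.

For $w_0,\dots,w_m\in\mathfrak a^N$, let $y\in\wedge^{m+1}\G_\Sigma$ be the product of their classes. Then $\Phi(y)$ lies in $T$ by the first step, and it lies in $J^N$. So $\Phi(y)=0$.

\textbf{Choice of the $w_i$.} Fix an irreducible $\sigma$. Let $\mathcal R$ be the local ring of the character variety at $\sigma$, modulo the cube of its maximal ideal. Consider the universal deformation $\C[\pi]\to\Mat_n(\mathcal R)$. Its image surjects onto $\Mat_n(\C)$ with nilpotent kernel. So, after a conjugation, it equals $\Mat_n(\mathcal R')$ for a subalgebra $\mathcal R'\subset\mathcal R$. Traces generate $\mathcal R$ by \cite{P}, hence $\mathcal R'=\mathcal R$. The image of $\mathfrak a^N$ is an ideal not contained in the radical, so it is everything. Thus the functions $f_i=\tr w_i$ can have arbitrary $2$-jets at $\sigma$.

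Choose formal Darboux coordinates $p_1,q_1,\dots,p_m,q_m$ centred at $\sigma$. Choose the $w_i$ so that, to second order,
\[ f_0=p_1q_1,\qquad f_i=q_i\quad(1\le i\le m). \]

\textbf{Nonvanishing.} We restrict $\Phi(\DGT y)$ to $S$ and put $s=0$. The cobracket terms have degree at least $m+2$ in $\theta$. By Goldman's theorem \cite{G2}, the trace of $[w_i,w_j]$ is a fixed nonzero multiple of $\{f_i,f_j\}$, up to an additive constant. Hence the part of degree $m$ is a nonzero multiple of
\[ \sum_{i<j}\pm\,d\{f_i,f_j\}\wedge\bigwedge_{k\ne i,j}df_k . \]
At $\sigma$ we have $df_0=0$, and $d\{f_0,f_j\}=0$ for $j\ge2$. The only remaining term is $\pm\,dq_1\wedge\dots\wedge dq_m$. There are no terms of lower degree.

Suppose that our function were equal to $W|_{s=0}\cdot z$, and let $z_k\ne0$ be the lowest component of $z$. Multiplication by $\omega$ is injective in degrees up to $m-1$, so we must have $k=m-2$. Then $dq_1\wedge\dots\wedge dq_m$ is divisible by $\omega$. This is impossible: $\omega$ vanishes on the span of the vectors $\partial/\partial q_i$, and $dq_1\wedge\dots\wedge dq_m$ does not. By Lemma~\ref{lem:slice}, $\Phi(\DGT y)\ne0$ on $Z$.
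\end{proof}

\begin{remark}
By Theorem~\ref{thm:goldman}, the class $\Phi(y)\in H^0(C(\Sigma,Q(n)))$ is nonzero, since its image under $\DD$ is nonzero. It lies in the kernel of \eqref{eq:classical}. Thus there are combinations of odd traces which vanish on all families of flat connections, but not on the derived stack.
\end{remark}

\subsection{The limit of large rank}

Near the trivial connection, write the holonomies of the standard generators as $1+z_i$, for $1\le i\le2g$. We use the Koszul generators $\beta$ of \eqref{eq:beta}. The ghosts $c^i$ dual to $\g_1=\xi\gl_n$ form an even $n\times n$ matrix $x$ of degree~$1$.

We call $z_1,\dots,z_{2g},\beta$ the \emph{letters}. Each letter $z$ is $\q(n)$-valued, and we write $z=z^0+\xi z^1$. The complex $\widehat C_n$ consists of the $GL_n$-invariant formal power series in the matrices $z^0$, $z^1$ and $x$, taken in each degree separately. Its differential is $d_{\mathrm{CE}}+\partial$, where $d_{\mathrm{CE}}$ is the commutator with $\xi x$. Explicitly,
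\begin{equation}\label{eq:dCE}
d_{\mathrm{CE}}z^0=\pm(xz^1+z^1x),\qquad d_{\mathrm{CE}}z^1=\pm(xz^0-z^0x),\qquad d_{\mathrm{CE}}x=0 .
\end{equation}
Restriction to upper left blocks gives chain maps $\widehat C_{n+1}\to\widehat C_n$.

Let $\mathcal L$ be the complex of formal series of nonempty cyclic words in the letters, with the differential
\[ \beta\mapsto\prod_{i=1}^g(1+z_{2i-1})(1+z_{2i})(1+z_{2i-1})^{-1}(1+z_{2i})^{-1}-1 . \]
It is concentrated in nonpositive degrees. Its cohomology in degree zero is the completed group algebra of $\pi$ modulo commutators and constants, so $H^0(\mathcal L)=\widehat\G_\Sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
In each degree, $\widehat C_n$ is a product of finite-dimensional spaces, and all maps are continuous. For such spaces, inverse limits are exact. So it suffices to compute the cohomology of $\varprojlim_n\widehat C_n$.

We use the fundamental theorems for matrix invariants \cite{P}, which extend to odd matrices by polarization. In polynomial degree at most $n$, the invariants are freely generated by traces of nonempty cyclic words. Thus $\varprojlim_n\widehat C_n$ is the completed symmetric algebra on the space $\mathcal W$ of formal series of cyclic words in the symbols $z^0$, $z^1$ and $x$. The differential preserves $\mathcal W$. By the K\"unneth formula, the cohomology is the completed symmetric algebra on $P=H^\bullet(\mathcal W)$.

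The complex $\mathcal W$ is the sum of two subcomplexes. The first consists of the cocycles $\tr x^k$, one in each degree $k\ge1$. The second, $\mathcal W'$, consists of the words containing at least one letter. The odd trace is an odd chain map $\mathcal L\to\mathcal W'$. We claim that it is a quasi-isomorphism.

Filter both sides by the number of letters. The filtrations are complete. The differential $\partial$ increases this number, while $d_{\mathrm{CE}}$ preserves it. So the associated graded differential is zero on $\mathcal L$, and it is $d_{\mathrm{CE}}$ on $\mathcal W'$. The part of $\mathcal W'$ with $l$ letters is the space of $\mathbb Z/l$-coinvariants in $\bigoplus_wE_w$. Here $w$ runs over all words of length $l$, and $E_w$ is the complex of Lemma~\ref{lem:word}. By that lemma, the cohomology of $E_w$ is spanned by $\otr(w)$. Since the odd trace is cyclic, the claim holds for the associated graded complexes, and hence for the complexes themselves.

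Therefore $P^k=\C\cdot\tr x^k$ for $k>0$, and $P^k$ is $H^k(\mathcal L)$ with reversed parity for $k\le0$. In degree zero, this identification is the odd Goldman map.
\end{proof}

Together, Theorems~\ref{thm:goldman} and~\ref{thm:stable} recover the Goldman bracket and the Turaev cobracket of loops on $\Sigma$, as elements of the completions, from the operators $\DD$ in finite rank.

\appendix
\section{Koszul complexes}

\subsection{A homotopy for the boundary algebra}

\begin{lemma}\label{lem:homotopy}
There is a canonical operator $h$ on $\A$ with the properties stated in \eqref{eq:homotopy} and before it.
\end{lemma}

\begin{proof}
Let $\mathfrak c=\g\ltimes\g^*$, with $\g^*$ abelian. The direct sum of the homogeneous components of $\A$ is $U\mathfrak c$. The derivation $D_0$ preserves $\mathfrak c$, so it commutes with the symmetrization isomorphism $\Sym\mathfrak c\to U\mathfrak c$. This isomorphism is equivariant. It sends $\Sym^j\g^*\otimes\Sym^r\g$ to elements of degree $j$, and it matches the filtration by $r$ with the filtration by order.

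Let $\kappa$ be the odd derivation of $\Sym\mathfrak c$ which kills $\g^*$ and is inverse to $D_0$ on $\g$. Then $D_0\kappa+\kappa D_0=j+r$ on $\Sym^j\g^*\otimes\Sym^r\g$. Put $h=\kappa/(j+r)$ if $j+r>0$, and $h(1)=0$. Transport $h$ to $U\mathfrak c$, and extend it to series.
\end{proof}

\subsection{The complex of a word}

Let $w$ be a word of length $l\ge1$ in the letters of Section~5.3. Form expressions by replacing each letter $z$ by $z^0$ or $z^1$ and inserting powers of $x$. A power of $x$ may be moved from the end of an expression to its beginning. Let $E_w$ be the span of these expressions, with the differential \eqref{eq:dCE}.

\begin{lemma}\label{lem:word}
The cohomology of $E_w$ is one-dimensional, and it is spanned by $\otr(w)$.
\end{lemma}

\begin{proof}
We have $E_w=\C[x_1,\dots,x_l]\otimes(\C^{1|1})^{\otimes l}$, where $x_i$ records the power of $x$ to the left of the $i$-th letter. Put $x_{l+1}=x_1$. Let $\eta_i$ be the odd operator which replaces $z^0$ by $z^1$ in the $i$-th place, and let $\eta_i^*$ do the reverse. Then
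\[ d_{\mathrm{CE}}=\sum_{i=1}^l\bigl(\pm(x_i+x_{i+1})\eta_i\pm(x_i-x_{i+1})\eta_i^*\bigr). \]
Let $d'$ be the sum of the terms containing $\eta_1^*,\dots,\eta_{l-1}^*$ and $\eta_l$. It is the Koszul differential of the linear forms
\[ x_1-x_2,\quad\dots,\quad x_{l-1}-x_l,\quad x_l+x_1 . \]
These form a basis. So the cohomology of $d'$ is one-dimensional and has degree zero in $x$.

Grade $E_w$ by the sum of the Koszul degree and the degree in $x$. Then $d'$ preserves this grading, and the remaining terms raise it by two. The associated spectral sequence converges, since each degree in $x$ is finite-dimensional. So the cohomology of $d_{\mathrm{CE}}$ is also one-dimensional and of degree zero in $x$. The element $\otr(w)$ is a nonzero cocycle of this degree, and there are no coboundaries in this degree.
\end{proof}

\end{document}
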